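\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\newcommand{\pr}{\mathsf{P}}
\newcommand{\ex}{\mathsf{E}}
\newcommand{\vecop}{\operatorname{vec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\etr}{\operatorname{etr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\emax}{\gamma_{\max}}
\newcommand{\emin}{\gamma_{\min}}
\newcommand{\Alpha}{\mathcal{A}}
\newcommand{\Beta}{\mathcal{B}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}

\begin{document}

\title{A Short Convergence Analysis of the Collapsed Gibbs Sampler for
Bayesian Vector Autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
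\maketitle

\begin{abstract}
We give a short proof of the theorem of Ekvall and Jones that the geometric
ergodicity of a collapsed Gibbs sampler for Bayesian vector autoregressions is
stable as the number of observations grows. The second moment of a normal
distribution, the mean of an inverse Wishart distribution, and Jensen's
inequality together minorize the three-step kernel on the entire state space.
No small set or drift and minorization theorem is needed, and the same bound
covers both fixed and growing samples. The assumptions are unchanged, so the
model may be misspecified, and the conclusion holds uniformly in the starting
value. With Pinsker's inequality in place of Jensen's, the argument also shows
that the convergence rate tends to zero.
\end{abstract}

\section{Introduction} \label{sec:intro}

A Markov chain Monte Carlo algorithm that works well on one dataset may be slow
on a larger one. Convergence complexity analysis \cite{RS15} asks whether this
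happens, by following the convergence rate of the chain as observations
accumulate. Proofs often verify drift and minorization conditions \cite{Ros95},
and much of the labor goes into keeping the constants in those conditions from
degenerating \cite{QH19}.

Ekvall and Jones \cite{EJ21} carried out such an analysis for the vector
autoregression with predictors (VARX), in which responses $Y_t \in \R{r}$ and
predictors $X_t \in \R{p}$ are related by
\begin{equation} \label{eq:varx}
 Y_t = \sum_{i = 1}^q \Alpha_i^\tsp Y_{t - i} + \Beta^\tsp X_t + U_t,
 \qquad t = 1, \dots, n,
\end{equation}
with independent $\mathcal{N}(0, \Sigma)$ errors $U_t$. Our purpose is to prove
their convergence theorems more simply.

Some definitions are needed to describe those theorems. For probability
measures $\mu$ and $\nu$, put $\Vert \mu - \nu \Vert_{TV} = \sup_A \vert \mu(A)
- \nu(A)\vert$. The geometric convergence rate $\rho^\star$ of a Markov kernel
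$K$ with invariant distribution $F$ is the infimum of those $\rho \in [0, 1]$
for which some finite function $M$ satisfies
\[
 \Vert K^h(x, \cdot) - F \Vert_{TV} \leq M(x) \rho^h
 \quad \text{for all $x$ and all $h \geq 1$.}
\]
The kernel is geometrically ergodic if $\rho^\star < 1$, and uniformly ergodic
if the display holds with some $\rho < 1$ and a constant $M$. When the data are
random, each sample size has its own kernel $K_n$ and rate $\rho^\star_n$; we
set $\rho_n^\star = 1$ if the posterior does not exist. Following \cite{EJ21},
we call $\{K_n\}$ asymptotically geometrically ergodic almost surely if there
are random variables $\bar{\rho}_n \geq \rho^\star_n$ with $\limsup_n
\bar{\rho}_n < 1$ almost surely, and in probability if there are such variables
with $\pr(\bar{\rho}_n < 1) \to 1$.

The main theorem of \cite{EJ21} asserts asymptotic geometric ergodicity of a
collapsed Gibbs sampler when the sample second moment matrix of the data has
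eigenvalues bounded away from zero and infinity. A second theorem gives
geometric ergodicity for fixed $n$. Each has its own drift function and its own
minorization condition. We obtain both from one bound. The sampler draws
$\Sigma$ from an inverse Wishart distribution with scale matrix $\Psi + \Delta$,
where $\Psi$ is fixed and of order $n$, and only $\Delta$ depends on the state of
the chain. Wherever the chain starts, the mean of $\Delta$ is of order $n$ after
one iteration and of order one after two. Jensen's inequality converts this
bound on the mean into a lower bound on the density of the third draw of
$\Sigma$, and that finishes the proof.

Sections~\ref{sec:model} and~\ref{sec:sampler} set up the model and the
sampler; the former also describes related work. The argument just outlined is
in Section~\ref{sec:geo}. In Section~\ref{sec:asy} we deduce the main theorem
and sharpen its conclusion, and Section~\ref{sec:disc} comments on the method.
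Three routine lemmas are proved in the Appendix, so that no result of
\cite{EJ21} is assumed.

\section{The model and its posterior} \label{sec:model}

We write $\Vert \cdot \Vert$ for the Euclidean norm of a vector and the spectral
norm of a matrix, $\vert \cdot \vert$ for the determinant, and $\etr(\cdot)$ for
$\exp(\tr(\cdot))$. The abbreviations SPD and SPSD stand for symmetric positive
definite and semi-definite, and $J \preceq J'$ means that $J' - J$ is SPSD.

Let $Y$, $Z$, and $X$ be the matrices whose $t$th rows are $Y_t^\tsp$,
$[Y_{t-1}^\tsp, \dots, Y_{t - q}^\tsp]$, and $X_t^\tsp$, with $Y_{1 - q}, \dots,
Y_0$ known. Put $\Alpha = [\Alpha_1^\tsp, \dots, \Alpha_q^\tsp]^\tsp$, $\alpha =
\vecop(\Alpha) \in \R{qr^2}$, and $\theta = (\alpha, \Beta, \Sigma)$. The priors
are independent: $f(\alpha)$ is normal with mean $m$ and precision matrix $C$,
$f(\Beta) \propto 1$, and $f(\Sigma) \propto \vert \Sigma \vert^{-a/2}
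\etr(-\Sigma^{-1}D/2)$, where $a \geq 0$ and $D$ is SPSD. With $E = Y -
Z\Alpha$, the posterior density is
\begin{equation} \label{eq:post}
 f(\theta \mid Y, X) \propto f(\alpha) \vert \Sigma \vert^{-\frac{n + a}{2}}
 \etr\left(-\tfrac{1}{2} \Sigma^{-1}\left[D + (E - X\Beta)^\tsp (E - X\Beta)
 \right]\right).
\end{equation}
The model \eqref{eq:varx} serves only to motivate \eqref{eq:post}; we never
assume that it generated the data.

Let $(\hat{\Alpha}, \hat{\Beta})$ be any least squares solution for the
regression of $Y$ on $[Z, X]$, with residuals $\hat{U} = Y - Z\hat{\Alpha} -
X\hat{\Beta}$, and let $\hat{\alpha} = \vecop(\hat{\Alpha})$. With $Q_X$ the
projection onto the orthogonal complement of the columns of $X$, define
\begin{align*}
 G &= Z^\tsp Q_X Z, & \Psi &= D + \hat{U}^\tsp \hat{U}, \\
 \Delta(\alpha) &= (\Alpha - \hat{\Alpha})^\tsp G (\Alpha - \hat{\Alpha}), &
 c &= n + a - p - r - 1.
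\end{align*}
For fixed data we need only the condition
\begin{equation} \label{eq:P} \tag{P}
 \text{$C$ and $\Psi$ are SPD, $X$ has full column rank, and $c > r - 1$.}
\end{equation}
The fixed-$n$ theorem in \cite{EJ21} assumes that $C$ is SPD and that either (i)
$D$ is SPD, $X$ has full column rank, and $n + a > 2r + p$, or (ii) $W = [Y, Z,
X]$ has full column rank and $n + a > (2 + q)r + p$. Each case implies
\eqref{eq:P}. In the second, this is because
\begin{equation} \label{eq:resid}
 \hat{U} = W [I_r, -\hat{\Alpha}^\tsp, -\hat{\Beta}^\tsp]^\tsp
\end{equation}
has full column rank.

\begin{lem} \label{lem:post}
 Under \eqref{eq:P}, the posterior is proper and
 \begin{equation} \label{eq:marg}
  f(\alpha, \Sigma \mid Y, X) \propto f(\alpha)
  \vert \Sigma \vert^{-\frac{c + r + 1}{2}}
  \etr\left(-\tfrac{1}{2}\Sigma^{-1}[\Psi + \Delta(\alpha)]\right).
 \end{equation}
\end{lem}

\begin{proof}
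 See the Appendix.
\end{proof}

Several of our ingredients have precedents. From \cite{EJ21} we take the
centering at $\hat{\Alpha}$, which there follows a principle of Qin and Hobert
\cite{QH19}, and the pointwise comparison of inverse Wishart densities. That the
normal prior bounds a second moment uniformly over the state space is also
shown in \cite{EJ21}, but used only for fixed $n$. Brown and Khare \cite{BK26}
show in general that such a uniform bound and a local minorization give a
two-step global minorization, and they deduce, qualitatively, uniform ergodicity
for linear regression with independent priors. Uniform ergodicity for fixed $n$
should therefore not be regarded as new. The recursion in our Lemma
\ref{lem:two} is a matrix analogue, for means, of the recursion for the
variance that Rajaratnam and Sparks \cite{RS15} use with conjugate priors, and
contracting first and comparing densities last is the plan of one-shot coupling
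\cite{RR02}. Ascolani and Zanella \cite{AZ24} bound mixing times of Gibbs
samplers as $n \to \infty$ by a different route, for warm starts in well
specified models. We are not aware of a proof of the main theorem of
\cite{EJ21} other than the original one.

\section{The sampler} \label{sec:sampler}

Algorithm~\ref{alg:gibbs} is the sampler of \cite{EJ21}. It is collapsed in that
$\Beta$ is integrated out of the first two updates.

\begin{algorithm}[ht]
 \caption{Iteration $h$ of the collapsed Gibbs sampler} \label{alg:gibbs}
 \begin{algorithmic}[1]
  \State Sample $\Sigma^{(h)} \sim f(\Sigma \mid \alpha^{(h - 1)}, Y, X)$
  \State Sample $\alpha^{(h)} \sim f(\alpha \mid \Sigma^{(h)}, Y, X)$
  \State Sample $\Beta^{(h)} \sim f(\Beta \mid \alpha^{(h)}, \Sigma^{(h)}, Y, X)$
 \end{algorithmic}
\end{algorithm}

From now on, conditioning on the data is left implicit, and $\ex$ refers only to
the randomness in the algorithm. For an SPD matrix $S$ and $c > r - 1$, the
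inverse Wishart density with scale $S$ and $c$ degrees of freedom is
\[
 w_S(\Sigma) = \frac{\vert S \vert^{c/2}}{2^{rc/2}\Gamma_r(c/2)}
 \vert \Sigma \vert^{-\frac{c + r + 1}{2}}
 \etr\left(-\tfrac{1}{2}\Sigma^{-1}S\right).
\]
Under $w_S$, the mean of $\Sigma^{-1}$ is $cS^{-1}$ and, if $c > r + 1$, the mean
of $\Sigma$ is $S/(c - r - 1)$ \cite[Chapter 3]{GN00}. By inspection, for SPSD
$\Delta$,
\begin{equation} \label{eq:ratio}
 w_{\Psi + \Delta}(\Sigma) = \left(\frac{\vert \Psi + \Delta \vert}
 {\vert \Psi \vert}\right)^{c/2} w_\Psi(\Sigma)
 \etr\left(-\tfrac{1}{2}\Sigma^{-1}\Delta\right).
\end{equation}

\begin{lem} \label{lem:cond}
 Under \eqref{eq:P}, $\Sigma \mid \alpha$ has density $w_{\Psi +
 \Delta(\alpha)}$ and, with $H = C + \Sigma^{-1} \otimes G$,
 \[
  \alpha - \hat{\alpha} \mid \Sigma \sim
  \mathcal{N}\left(H^{-1}C(m - \hat{\alpha}),\, H^{-1}\right).
 \]
\end{lem}

\begin{proof}
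 See the Appendix.
\end{proof}

The sequences $\{\theta^{(h)}\}$, $\{(\alpha^{(h)}, \Sigma^{(h)})\}$, and
$\{\alpha^{(h)}\}$ are Markov chains, with kernels denoted by $K_C$, $K_G$, and
$K_\Alpha$. Below, $K$ is any one of the three and $F$ is the corresponding
posterior or posterior marginal. All three are controlled by $\mu_\alpha$, the
distribution of $\Sigma^{(3)}$ when $\alpha^{(0)} = \alpha$, through the
classical contraction argument of Doeblin and Dobrushin.

\begin{lem} \label{lem:tv}
 Assume \eqref{eq:P}. If $\Vert \mu_\alpha - \mu_{\alpha'} \Vert_{TV} \leq
 \delta$ for all $\alpha$ and $\alpha'$, then
 \[
  \sup_x \Vert K^h(x, \cdot) - F \Vert_{TV} \leq \delta^{\lfloor h/3 \rfloor}
  \quad \text{for all $h \geq 1$,}
 \]
 and hence $\rho^\star \leq \delta^{1/3}$.
\end{lem}

\begin{proof}
 See the Appendix.
\end{proof}

\section{Geometric ergodicity} \label{sec:geo}

The data are fixed in this section. They enter the bounds through
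\[
 \kappa = qr^2 + (m - \hat{\alpha})^\tsp C (m - \hat{\alpha})
 \quad \text{and} \quad
 \eta = \Vert G \Vert \Vert C^{-1} \Vert \Vert \Psi^{-1} \Vert.
\]
The precision $H$ is the sum of a prior term and a likelihood term. By measuring
$\alpha - \hat{\alpha}$ in the norm that $H$ defines, we get one inequality from
each term with a single calculation.

\begin{lem} \label{lem:one}
 Under \eqref{eq:P}, for every $\Sigma$,
 \[
  \ex[\Delta(\alpha) \mid \Sigma] \preceq \kappa \eta \Psi
  \quad \text{and} \quad
  \ex[\Delta(\alpha) \mid \Sigma] \preceq \kappa \Sigma.
 \]
\end{lem}

\begin{proof}
 Write $z = \alpha - \hat{\alpha}$ and $\Delta = \Delta(\alpha)$. By Lemma
 \ref{lem:cond} and $H^{-1} \preceq C^{-1}$,
 \[
  \ex[z^\tsp H z \mid \Sigma]
  = qr^2 + (m - \hat{\alpha})^\tsp C H^{-1} C (m - \hat{\alpha}) \leq \kappa.
 \]
 Now $z^\tsp H z = z^\tsp C z + \tr(\Sigma^{-1}\Delta)$, and both summands are
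 nonnegative, so each has conditional mean at most $\kappa$. Applying $J \preceq
 \tr(J) I_r$ to the SPSD matrices $J = \Delta$ and $J = \Sigma^{-1/2} \Delta
 \Sigma^{-1/2}$ gives
 \[
  \Delta \preceq \Vert G \Vert \Vert z \Vert^2 I_r \preceq (z^\tsp C z)\, \eta \Psi
  \quad \text{and} \quad
  \Delta \preceq \tr(\Sigma^{-1}\Delta)\, \Sigma.
 \]
 Take conditional expectations.
\end{proof}

Next we apply the two inequalities in successive iterations. Let $\Delta^{(h)} =
\Delta(\alpha^{(h)})$.

\begin{lem} \label{lem:two}
 Assume \eqref{eq:P}, and let either $v = \kappa\eta$ or, provided $c > r + 1$,
 \begin{equation} \label{eq:v}
  v = \frac{\kappa(1 + \kappa\eta)}{c - r - 1}.
 \end{equation}
 Then $\ex \Delta^{(2)} \preceq v \Psi$ for every starting value.
\end{lem}

\begin{proof}
 The first inequality in Lemma~\ref{lem:one} gives $\ex \Delta^{(h)} \preceq
 \kappa\eta\Psi$ for all $h \geq 1$. If $c > r + 1$, the second inequality and
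 the inverse Wishart mean give
 \[
  \ex \Delta^{(2)} \preceq \kappa\, \ex \Sigma^{(2)}
  = \frac{\kappa (\Psi + \ex \Delta^{(1)})}{c - r - 1}
  \preceq \frac{\kappa(1 + \kappa\eta)}{c - r - 1}\Psi. \qedhere
 \]
\end{proof}

The following bound contains the fixed-$n$ theorem of \cite{EJ21}.

\begin{thm} \label{thm:geo}
 Under \eqref{eq:P}, the kernels $K_C$, $K_G$, and $K_\Alpha$ are uniformly
 ergodic. Specifically, with either $v$ from Lemma~\ref{lem:two} and $\veps = (1
 + v)^{-rc/2}$,
 \[
  \sup_x \Vert K^h(x, \cdot) - F \Vert_{TV} \leq (1 - \veps)^{\lfloor h/3 \rfloor}
  \quad \text{and} \quad \rho^\star \leq (1 - \veps)^{1/3}.
 \]
\end{thm}

\begin{proof}
 For any starting value, $\Sigma^{(3)}$ has density $\ex\, w_{\Psi +
 \Delta^{(2)}}$. Fix an SPD matrix $\Sigma$. We use, in order, \eqref{eq:ratio}
 with $\vert \Psi + \Delta \vert \geq \vert \Psi \vert$, Jensen's inequality,
 Lemma~\ref{lem:two}, and \eqref{eq:ratio} with $\Delta = v\Psi$:
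 \begin{align*}
  \ex\, w_{\Psi + \Delta^{(2)}}(\Sigma)
  &\geq w_\Psi(\Sigma)\, \ex \etr\left(-\tfrac{1}{2}\Sigma^{-1}\Delta^{(2)}\right) \\
  &\geq w_\Psi(\Sigma) \etr\left(-\tfrac{1}{2}\Sigma^{-1}\ex \Delta^{(2)}\right) \\
  &\geq w_\Psi(\Sigma) \etr\left(-\tfrac{1}{2}\Sigma^{-1} v \Psi\right) \\
  &= \veps\, w_{(1 + v)\Psi}(\Sigma).
 \end{align*}
 Thus the distributions $\mu_\alpha$ share a component of mass $\veps$, and
 Lemma~\ref{lem:tv} applies with $\delta = 1 - \veps$.
\end{proof}

\section{Asymptotic stability} \label{sec:asy}

Now let $\{(Y_t, X_t)\}$ be an arbitrary stochastic process and let $n$ grow,
with the dimensions and hyperparameters fixed. Put $S_W = W^\tsp W / n$, and let
$\emin$ and $\emax$ denote smallest and largest eigenvalues. The exponent in
$\veps$ is of order $n$, while \eqref{eq:v} is of order $1/n$ if $\kappa$ and
$\eta$ are bounded. So it only remains to bound these two numbers. The next
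statement is the main theorem of \cite{EJ21} together with its corollary.

\begin{thm} \label{thm:asy}
 Suppose $C$ is SPD and, for some constant $M > 0$, almost surely
 \[
  M^{-1} \leq \liminf_{n \to \infty} \emin(S_W)
  \leq \limsup_{n \to \infty} \emax(S_W) \leq M.
 \]
 Then $\{K_{C, n}\}$, $\{K_{G, n}\}$, and $\{K_{\Alpha, n}\}$ are asymptotically
 geometrically ergodic almost surely. If instead $M^{-1} \leq \emin(S_W) \leq
 \emax(S_W) \leq M$ with probability tending to one, then they are
 asymptotically geometrically ergodic in probability.
\end{thm}

\begin{proof}
 Let $N = 2M$, and let $\Omega_n$ be the event that $c \geq 2(r + 1)$ and all
 eigenvalues of $S_W$ lie in $[N^{-1}, N]$. Under the first hypothesis,
 $\Omega_n$ almost surely occurs for all large $n$; under the second,
 $\pr(\Omega_n) \to 1$.

 Suppose $\Omega_n$ occurs. By \eqref{eq:resid}, and because $\hat{U}$ is an
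 orthogonal projection of $Y$, every $x \in \R{r}$ satisfies
 \[
  \frac{n}{N}\left(\Vert x \Vert^2 + \Vert \hat{\Alpha} x \Vert^2\right)
  \leq \Vert \hat{U} x \Vert^2 \leq \Vert Y x \Vert^2 \leq n N \Vert x \Vert^2.
 \]
 Hence $\Psi \succeq (n/N) I_r$ and $\Vert \hat{\Alpha} \Vert \leq N$. Also, $X$
 has full column rank and $\Vert G \Vert \leq \Vert Z \Vert^2 \leq nN$.
 Therefore \eqref{eq:P} holds, and
 \[
  \kappa \leq \kappa_0 := qr^2 + \Vert C \Vert (\Vert m \Vert + \sqrt{r} N)^2,
  \qquad \eta \leq \eta_0 := N^2 \Vert C^{-1} \Vert.
 \]
 Put $b = \kappa_0(1 + \kappa_0\eta_0)$, which depends on neither $n$ nor the
 data. Since $c - r - 1 \geq c/2$, the $v$ in \eqref{eq:v} is at most $2b/c$, so
 $\veps \geq e^{-rcv/2} \geq e^{-rb}$. By Theorem~\ref{thm:geo}, we may take
 $\bar{\rho}_n = (1 - e^{-rb})^{1/3} < 1$ on $\Omega_n$ and $\bar{\rho}_n = 1$
 otherwise. Both claims follow.
\end{proof}

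This completes the proof of the theorems in \cite{EJ21}. A different use of
Lemma~\ref{lem:two} shows that, for large $n$, three iterations from any starting
value give a nearly exact draw from the posterior.

\begin{corol} \label{cor:zero}
 With $\Omega_n$ and $b$ as in the preceding proof, each of the three kernels
 satisfies, on $\Omega_n$,
 \[
  \sup_x \Vert K_n^h(x, \cdot) - F \Vert_{TV}
  \leq \left(rb\sqrt{2/c}\right)^{\lfloor h/3 \rfloor}.
 \]
 In particular, $\rho^\star_n = O(n^{-1/6})$, almost surely under the first
 hypothesis of Theorem~\ref{thm:asy} and with probability tending to one under
 the second.
\end{corol}

\begin{proof}
 For SPSD $\Delta$, let $t_1, \dots, t_r \geq 0$ be the eigenvalues of
 $\Psi^{-1}\Delta$. By \eqref{eq:ratio} and the mean of $\Sigma^{-1}$ under
 $w_\Psi$,
 \[
  \int w_\Psi \log \frac{w_\Psi}{w_{\Psi + \Delta}}
  = \frac{c}{2} \sum_{j = 1}^r \left[t_j - \log(1 + t_j)\right]
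  \leq \frac{c}{4} \sum_{j = 1}^r t_j^2
  \leq \frac{c}{4} \left[\tr(\Psi^{-1}\Delta)\right]^2.
 \]
 Pinsker's inequality \cite[Lemma 2.5]{Tsy09} says that $2\Vert w_\Psi - w_{\Psi
 + \Delta} \Vert_{TV}^2$ is at most the left-hand side, so $\Vert w_\Psi -
 w_{\Psi + \Delta} \Vert_{TV} \leq \sqrt{c/8} \tr(\Psi^{-1}\Delta)$. Averaging
 over $\Delta = \Delta^{(2)}$ and using Lemma~\ref{lem:two}, we get $\Vert
 \mu_\alpha - w_\Psi \Vert_{TV} \leq rv\sqrt{c/8}$ for every $\alpha$. By the
 triangle inequality and $v \leq 2b/c$, Lemma~\ref{lem:tv} applies with $\delta =
 rb\sqrt{2/c}$.
\end{proof}

\section{Discussion} \label{sec:disc}

The proof is short for two reasons. First, the quadratic form $z^\tsp H z$ has a
mean that is bounded in one line. This replaces both drift calculations in
\cite{EJ21}, with their generalized inverses, ridge regression comparison, and
Woodbury identity. Secondly, the lower bound on the density of $\Sigma$ is a
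convex function of $\Delta$, so the mean of $\Delta$ can be substituted into it
directly. Hence there is no sublevel set to choose, and no need for a theorem
that balances return times to such a set against a minorization on it.

We have not optimized the constants. In particular, $e^{-rb}$ is very small even
for moderate $r$, Corollary~\ref{cor:zero} is informative only for large $n$, and
we do not claim that the exponent $1/6$ is sharp. Since $\kappa \geq qr^2$, useful
bounds when $r$ or $q$ grows quickly with $n$ would require further ideas.

\appendix

\section{Routine proofs} \label{app}

\begin{proof}[Proof of Lemma~\ref{lem:post}]
 With $\Beta_* = (X^\tsp X)^{-1}X^\tsp E$,
 \[
  (E - X\Beta)^\tsp (E - X\Beta)
  = E^\tsp Q_X E + (\Beta - \Beta_*)^\tsp X^\tsp X (\Beta - \Beta_*).
 \]
 The Gaussian integral over $\Beta$ in \eqref{eq:post} therefore removes the
 last term and contributes a constant times $\vert \Sigma \vert^{p/2}$. The
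 normal equations $X^\tsp \hat{U} = 0$ and $Z^\tsp \hat{U} = 0$ give $Q_X E =
 \hat{U} - Q_X Z(\Alpha - \hat{\Alpha})$ and $\hat{U}^\tsp Q_X Z = 0$. Thus $D +
 E^\tsp Q_X E = \Psi + \Delta(\alpha)$, which proves \eqref{eq:marg}. As
 $\Delta(\alpha)$ is SPSD, the right-hand side of \eqref{eq:marg} is at most a
 constant times $f(\alpha) w_\Psi(\Sigma)$, a product of two probability
 densities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
 As a function of $\Sigma$, \eqref{eq:marg} is proportional to $w_{\Psi +
 \Delta(\alpha)}$. With $z = \alpha - \hat{\alpha}$ we have
 $\tr[\Sigma^{-1}\Delta(\alpha)] = z^\tsp (\Sigma^{-1} \otimes G) z$, so as a
 function of $z$ it is proportional to $\exp[-z^\tsp H z / 2 + z^\tsp C (m -
 \hat{\alpha})]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
 If $\alpha^{(0)}$ follows its posterior marginal, then $(\alpha^{(0)},
 \Sigma^{(1)})$, $(\alpha^{(1)}, \Sigma^{(1)})$, and $\theta^{(1)}$ in turn follow
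 their posterior distributions, so $F$ is invariant for $K$. The state at time
 three is generated from $\Sigma^{(3)}$ by a kernel that does not involve the
 starting value, so $\Vert K^3(x, \cdot) - K^3(x', \cdot) \Vert_{TV} \leq \delta$
 for all $x$ and $x'$. For bounded measurable $g$, with $\osc(g) = \sup g - \inf
 g$, it follows that $\osc(K^3 g) \leq \delta \osc(g)$, and trivially $\osc(Kg)
 \leq \osc(g)$. Hence, for any measurable $A$, the function $K^h(\cdot, A)$ has
 oscillation at most $\delta^{\lfloor h/3 \rfloor}$. Its mean under $F$ is
 $F(A)$, which gives the stated bound. Finally, $\delta^{\lfloor h/3 \rfloor}
 \leq \rho^{h - 2}$ whenever $\delta^{1/3} < \rho \leq 1$, so $\rho^\star \leq
 \delta^{1/3}$.
\end{proof}

\end{document}
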